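# Stochastic nerve axon equations: well-posedness and finite difference error bounds without regularity estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauer and Stannat proved that stochastic nerve axon equations of Hodgkin–Huxley type are well posed. They also bounded the finite difference error by $O(1/n)$, in weighted mean square in general and in ordinary mean square for one-sided Lipschitz drift. We give a short proof of all three results. The main idea is to compare the solution with the individual nodal values, weighted by hat functions, rather than with their interpolant. In this distance the Laplacian and the reaction term cause no consistency error, and the distance itself controls the discrete gradient.

## 1. Introduction

A nerve axon is modelled by a membrane potential $U$ and gating variables $X=(X_1,\dots,X_d)$ on $(0,1)$:
$$
dU=\big(AU+f(U,X)\big)dt+B\,dW_0,\qquad dX_i=f_i(U,X)\,dt+B_i(U,X)\,dW_i. \tag{1}
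$$
Here $A$ is the Neumann Laplacian. The drift is neither globally Lipschitz nor monotone. In the Hodgkin–Huxley model its Lipschitz constant grows exponentially in $U$.

**Known results.** Sauer and Stannat [SS, §§3–4] proved the following, where $E^n$ denotes the error of the linearly interpolated finite difference scheme.

1. System (1) has a unique solution with $X\in[0,1]^d$ and $\|U(t)\|_\infty\le R_t$, where $R_T$ has a Gaussian moment.
2. For an explicit increasing process $G$,
$$
\mathbb E\sup_{t\le T}e^{-G_t}\|E^n(t)\|^2\le 2\,\mathbb E\|E^n(0)\|^2+Cn^{-2}. \tag{2}
$$
This gives every pathwise rate below $1/2$.
3. For one-sided Lipschitz drift the strong error is $O(1/n)$. This improved their earlier bound $O(n^{-1/2})$ in [SS15].

I know of no other proof of these results. Later work such as [SZ, FMM, GMMP] treats different models.

For existence, [SS] applies the theory of locally monotone equations [LR] to each equation separately and proves that an alternating iteration converges. For the error, it combines discrete $H^1$ and $H^2$ a priori estimates with consistency estimates for the Laplacian, the reaction term and the noise. Result 3 also needs a priori estimates for higher moments.

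**What is new.** We measure the distance between a function $z$ and a grid function $v$ by
$$
\mathcal D(z,v)=\sum_{k=0}^n\int_0^1\varphi_k(x)\,|z(x)-v_k|^2\,dx, \tag{3}
$$
where $\varphi_k$ are the hat functions. This choice has three advantages.

- $\mathcal D$ does not increase when $z$ follows the heat equation and $v$ follows the discrete heat equation.
- The reaction term enters only through pointwise differences $F(z(x))-F(v_k)$.
- $\mathcal D$ controls both the $L^2$ error and the scaled discrete gradient.

One application of Itô's formula then gives both error bounds. All the $H^1$ and $H^2$ estimates for the scheme disappear, as do the consistency estimates for the Laplacian and the reaction term. For existence we use only a cut-off and the globally Lipschitz theory, with no iteration. Our hypotheses are weaker than those of [SS], and our exponent $\Gamma$ is smaller than $G$.

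Our statement makes explicit two points that are implicit in [SS]: the constant depends on the discrete gradient of the initial datum, and the drift of the scheme is evaluated with gating variables in $[0,1]^d$. Section 6 gives the exact comparison. The appendix shows that (2) is false if either point is dropped.

**Credit.** Subtracting the Ornstein–Uhlenbeck process and using two maximum principles is taken from [SS]. For invariance of the cube see also [CPS]. Cut-off arguments are standard; see for example [Ce]. The functional (3) is a quadratic relative of the doubling of variables of Kruzhkov and Kuznetsov [Kr, Ku]. The case $z=0$ of Lemma 2(i) is the familiar mass-lumping identity; compare [Th, Ch. 15]. I have not seen Lemma 2(ii), or this use of (3), elsewhere.

## 2. Statement

Let $H=L^2(0,1)$, $V=H^1(0,1)$ and $\langle Au,v\rangle=-\int u'v'$. We write $\|\cdot\|$ for every $L^2$ norm, and $\|z\|_V^2=\|z\|^2+\|z'\|^2$. The processes $W_0,\dots,W_d$ are independent cylindrical Wiener processes on $H$, and $T$ is fixed. Constants $C,c>0$ never depend on $n$.

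Put $Q=[0,1]^d$, $Z=(U,X)$ and $F=(f,f_1,\dots,f_d)$. The operators $B$ and $B_i(Z)$ have integral kernels $b(x,y)$ and $b_i(Z(x),x,y)$. Write $\sigma=(b,b_1,\dots,b_d)$ and $\sigma[z](x,y)=\sigma(z(x),x,y)$. The hypotheses concern only states $z=(u,\xi)\in\mathbb R\times Q$.

**(H1)** $F$ is $\ell(s)$-Lipschitz on $[-s,s]\times Q$, where $\ell$ is nondecreasing and $\ell(s)\le Ce^{Cs}$.

**(H2)** There is $R_*>0$ with $uf(u,\xi)\le0$ for $|u|\ge R_*$. Moreover $f_i\ge0$ where $\xi_i=0$, $f_i\le0$ where $\xi_i=1$, and $b_i=0$ where $\xi_i\in\{0,1\}$.

**(H3)** $\sigma(z,x,y)$ is $\lambda$-Lipschitz in $z$. For all $z\in V^{1+d}$ with values in $\mathbb R\times Q$,
$$\|\sigma[z]\|_{H^1((0,1)^2)}\le\beta+\lambda\|z\|_V .$$

**(H4)** $Z(0)=(u_0,x_0)$ is $\mathcal F_0$-measurable, $x_0$ takes values in $Q$, and $\mathbb E\exp(c\|u_0\|_\infty^2)<\infty$.

Let $z^\circ$ be the point of $\mathbb R\times Q$ nearest to $z$. We extend the coefficients by $F(z)=F(z^\circ)$ and $\sigma(z,\cdot)=\sigma(z^\circ,\cdot)$. The map $z\mapsto z^\circ$ is 1-Lipschitz and fixes $0$, so (H1) and (H3) then hold with $\mathbb R^d$ in place of $Q$.

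A *solution* is an adapted continuous $H^{1+d}$-valued process that satisfies (1) in the variational sense. We require that almost surely $X$ takes values in $Q$, $U\in L^2(0,T;V)$ and $f(Z)\in L^2(0,T;L^1)$. The last condition is automatic if $U$ is bounded, or if $f$ grows at most cubically as in [SS].

**The scheme.** Let $h=1/n$. For $0\le k\le n$ put
$$
\varphi_k(x)=(1-|nx-k|)^+,\qquad I_k=(kh-\tfrac h2,kh+\tfrac h2)\cap(0,1),\qquad m_k=|I_k|=\int_0^1\varphi_k .
$$
A grid function $v$ has the interpolants $\tilde v=\sum v_k\varphi_k$ and $\bar v=\sum v_k1_{I_k}$. Let $(A_nv)_k=n^2(v_{k+1}-2v_k+v_{k-1})$, with $v_{-1}=v_1$ and $v_{n+1}=v_{n-1}$. Summation by parts gives
$$
\sum_k m_k(A_nv)_kw_k=-\langle\tilde v',\tilde w'\rangle. \tag{4}
$$
For a kernel $g$, let $(\Pi g)_k\in H$ be the function that equals, on each $I_l$, the mean of $g$ over $I_k\times I_l$. The scheme for $Z^n=(U^n,X^n)$ is
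$$
\begin{aligned}
dU^n_k&=\big((A_nU^n)_k+f(Z^n_k)\big)dt+\langle(\Pi b)_k,dW_0\rangle,\\
dX^n_{i,k}&=f_i(Z_k^n)\,dt+\langle(\Pi b_i[\hat Z^n])_k,dW_i\rangle .
\end{aligned} \tag{5}
$$
Here $\hat Z^n$ may be either $\tilde Z^n$, as in [SS], or $\bar Z^n$. We allow any $\mathcal F_0$-measurable initial values with $|U^n_k(0)|\le\|u_0\|_\infty$ and $X^n_k(0)\in Q$. Put $E^n=Z-\tilde Z^n$.

Finally, let $Y$ solve $dY=AY\,dt+B\,dW_0$ with $Y(0)=0$, and set
$$
R_t=\|u_0\|_\infty+R_*+1+2\sup_{s\le t}\|Y(s)\|_\infty,\qquad \kappa=30000 .
$$

**Theorem 1.** *Assume (H1)–(H4).*

**(a)** *System (1) has a unique solution. It satisfies $\|U(t)\|_\infty\le R_t$ for all $t$ and $\mathbb E\int_0^T\|U\|_V^2\,dt<\infty$. Moreover $\mathbb E\exp(cR_T^2)<\infty$ for some $c>0$.*

**(b)** *The scheme has a unique solution. With $\Gamma_t=\int_0^t(2\ell(R_s)+1+\kappa\lambda^2)\,ds$,*
$$
\mathbb E\sup_{t\le T}e^{-\Gamma_t}\|E^n(t)\|^2\le2\,\mathbb E\|E^n(0)\|^2+\frac{C+\frac13\mathbb E\|\partial_x\tilde Z^n(0)\|^2}{n^2}. \tag{6}
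$$

**(c)** *Suppose instead that the scheme uses a locally Lipschitz extension of $F$ to $\mathbb R^{1+d}$ with $(F(z)-F(w))\cdot(z-w)\le L|z-w|^2$, where $L\ge 0$. Then (b) holds with $\Gamma_t=(2L+\kappa\lambda^2)t$.*

**(d)** *Let $\mathbb E\|Z(0)\|_V^2<\infty$, and let $Z^n_k(0)$ be the mean of $Z(0)$ over $I_k$. Then the right side of (6) is at most $Cn^{-2}$. For each $\varepsilon>0$, almost surely $\sup_t\|E^n(t)\|^2=O(n^{-1+\varepsilon})$. In case (c), $\mathbb E\sup_t\|E^n(t)\|^2\le Cn^{-2}$.*

We use three textbook facts.

**(T1)** Let $\mathcal A\le0$ be self-adjoint on a separable Hilbert space $\mathcal H$, with form domain $\mathcal V$. Let $\Phi$ and $\Sigma$ be globally Lipschitz maps from $\mathcal H$ into $\mathcal H$ and into the Hilbert–Schmidt operators, respectively. For square integrable initial data, $dZ=(\mathcal AZ+\Phi(Z))dt+\Sigma(Z)dW$ has a unique solution in $L^2(\Omega;C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V))$. Itô's formula holds for the squared norm of variational solutions [PR, Theorems 4.2.4 and 4.2.5]. By that formula and Gronwall's lemma, uniqueness also holds up to any stopping time.

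**(T2)** If $\eta$ is a continuous seminorm of a centred Gaussian vector in a separable Banach space, then $\mathbb P(\eta>s)\le4\exp(-s^2/(8\mathbb E\eta^2))$ [LT, §3.1].

**(T3)** A continuous local martingale with $M_0=0$ satisfies $\mathbb E\sup_{t\le\tau}|M_t|\le3\,\mathbb E\langle M\rangle_\tau^{1/2}$ for stopping times $\tau\le T$ [PR, Appendix D].

## 3. Existence and uniqueness

Since $b\in H^1$, the operator $B$ is Hilbert–Schmidt from $H$ to $V$. By (T1) with $\mathcal H=V$, the Gaussian process $Y$ is continuous in $V\subset C[0,1]$. So $R$ is continuous and adapted, and $R_T$ has a Gaussian moment by (T2) and (H4).

**Step 1: cut-off.** For integers $N\ge R_*$ put $F_N(u,\xi)=F(\max(-N,\min(u,N)),\xi)$. This drift is globally Lipschitz and satisfies (H2). By (T1), the system with drift $F_N$ has a unique variational solution $Z^{(N)}$ in $H^{1+d}$.

**Step 2: the gating variables of $Z^{(N)}$ stay in $Q$.** By the Itô isometry and Fubini's theorem, an $H$-valued stochastic integral can be evaluated at almost every $x$. So for almost every $x$, the process $X_i(\cdot,x)$ has a version that is a real Itô process. Outside $[0,1]$ its noise coefficient vanishes and its drift points towards $[0,1]$, by (H2).

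Itô's formula for the $C^2$ function $\psi=\operatorname{dist}(\cdot,[0,1])^3$ therefore gives $\psi(X_i(t,x))\le\psi(X_i(0,x))=0$. By continuity in $H$, almost surely $X(t)$ is $Q$-valued for all $t$.

**Step 3: a bound independent of $N$.** Let $Z$ be $Z^{(N)}$ or any solution of (1), and let $g$ be the reaction term in its first equation. Fix a sample path and a time $t$, and put
$$\mu=\|u_0\|_\infty+R_*+\sup_{s\le t}\|Y(s)\|_\infty .$$
The function $v=U-Y\in L^2(0,T;V)$ satisfies $\dot v=Av+g$ in $L^2(0,T;V^*)$. Up to time $t$, wherever $v>\mu$ we have $U>R_*$ and hence $g\le0$. Thus
$$
\frac12\frac d{ds}\|(v-\mu)^+\|^2=\langle Av,(v-\mu)^+\rangle+\langle g,(v-\mu)^+\rangle\le0 .
$$
Since $v(0)\le\mu$, we get $v(t)\le\mu$. Likewise $v(t)\ge-\mu$. Hence $\|U(t)\|_\infty\le R_t-1$.

**Step 4: removing the cut-off.** Let $\tau_N=T\wedge\inf\{t:R_t\ge N\}$. By Step 3, every $Z^{(N')}$ with $N'\ge N$, and every solution of (1), solves the system with drift $F_N$ up to $\tau_N$. By (T1) they all agree up to $\tau_N$.

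Almost surely $\tau_N=T$ for large $N$. So $Z=\lim Z^{(N)}$ exists, solves (1), and is the only solution. Since $uf(u,\xi)\le C$, Itô's formula gives $2\mathbb E\int_0^T\|U'\|^2dt\le\mathbb E\|u_0\|^2+C$. This proves (a). ∎

**The scheme.** Let $Y^n$ solve the first equation of (5) with $f=0$ and $Y^n(0)=0$. By (4), $\sum_km_k(A_nv)_k(v_k-\mu)^+\le0$. So Steps 1, 3 and 4 apply to (5), with the inner product $\sum m_kv_kw_k$ and with $Y^n$ in place of $Y$. They give a unique solution, and
$$
\max_k|U^n_k(t)|\le\|u_0\|_\infty+R_*+2\sup_{s\le t}\max_k|Y^n_k(s)|. \tag{7}
$$
In case (c), the scheme is a finite-dimensional SDE with continuous one-sided Lipschitz drift and Lipschitz noise. It has a unique global solution by [PR, Theorem 3.1.1].

## 4. Three properties of the distance

Definition (3) makes sense when $z$ and $v$ take values in a Hilbert space. We regard a kernel $g$ as the function $x\mapsto g(x,\cdot)$. Note that $\sqrt{\mathcal D}$ is a seminorm of the pair $(z,v)$. Also $\mathcal D(g,0)=\|g\|^2$, and $\mathcal D(0,\Pi g)\le\|g\|^2$ by Jensen's inequality.

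**Lemma 2.**

**(i)** $\mathcal D(z,v)=\|z-\tilde v\|^2+\dfrac{h^2}6\|\tilde v'\|^2$.

**(ii)** *For all $u\in V$ and $v\in\mathbb R^{n+1}$,*
$$
\Delta(u,v):=\langle Au,u-\tilde v\rangle+\sum_k(A_nv)_k\int_0^1\varphi_k\,(v_k-u)\,dx\le0 .
$$

**(iii)** $\mathcal D(g,\Pi g)\le4h^2\|\nabla g\|^2$ *for all $g\in H^1((0,1)^2)$.*

*Proof.* (i) Between the nodes $(k-1)h$ and $kh$, put $\theta=\varphi_k(x)$. Then
$$
\theta|z-v_k|^2+(1-\theta)|z-v_{k-1}|^2=|z-\tilde v|^2+\theta(1-\theta)|v_k-v_{k-1}|^2 .
$$
Integrate and sum over $k$. The mean of $\theta(1-\theta)$ is $1/6$.

(ii) Put $w_k=m_k^{-1}\int\varphi_ku$. Extend $u$ to an even 2-periodic function. Then $w_k=(u*\chi)(kh)$ for all $0\le k\le n$, where $\chi(s)=n(1-n|s|)^+$ is an even probability density.

Convolution with $\chi$ does not increase the $L^2$ norm of the derivative. Neither does linear interpolation, by Cauchy–Schwarz on each grid interval. So $\|\tilde w'\|\le\|u'\|$. By (4),
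$$
\Delta(u,v)=-\|u'\|^2+\langle u',\tilde v'\rangle-\|\tilde v'\|^2+\langle\tilde w',\tilde v'\rangle\le-\big(\|u'\|-\|\tilde v'\|\big)^2 .
$$

(iii) Let $S=I_k\times I_l$ and $S'=\operatorname{supp}\varphi_k\times I_l$, so that $S\subset S'$ and $|S'|=2|S|$. Write $g_S$ for the mean of $g$ over $S$. Jensen's inequality and Poincaré's inequality on a rectangle give
$$
\int_{S'}|g-g_S|^2=\int_{S'}|g-g_{S'}|^2+|S'|\,|g_S-g_{S'}|^2\le3\int_{S'}|g-g_{S'}|^2\le\frac{12h^2}{\pi^2}\int_{S'}|\nabla g|^2 .
$$
Sum over $k$ and $l$, and use $\varphi_k\le1$. The rectangles $S'$ cover the square twice, and $24/\pi^2<4$. ∎

## 5. The error bounds

Put $D_t=\mathcal D(Z(t),Z^n(t))$ and
$$
\mathcal R_t=2\sum_k\int_0^1\varphi_k\,(Z-Z^n_k)\cdot\big(F(Z)-F(Z^n_k)\big)\,dx .
$$

**Proposition 3.** *Suppose that $\mathcal R_t\le a_tD_t+\delta$ for all $t$. Here $a\ge0$ is progressively measurable with bounded paths, and $\delta\ge0$ is a random variable. Let $\Gamma_t=\int_0^t(a_s+\kappa\lambda^2)\,ds$. Then*
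$$
\mathbb E\sup_{t\le T}e^{-\Gamma_t}D_t\le2\,\mathbb ED_0+2T\,\mathbb E\delta+Ch^2 .
$$

*Proof.* Expand
$$D=\|Z\|^2-2\sum_kZ^n_k\cdot\int\varphi_kZ+\sum_km_k|Z_k^n|^2 .$$
Apply the variational Itô formula to the first term. The other terms are products of real semimartingales, because $\varphi_k\in V$. We obtain
$$
dD=\big(2\Delta(U,U^n)+\mathcal R+q\big)dt+dM,\qquad q=\mathcal D\big(\sigma[Z],\Pi\sigma[\hat Z^n]\big), \tag{8}
$$
where
$$
dM=2\sum_{i=0}^d\Big\langle\sum_k\int_0^1\varphi_k(x)\,(Z(x)-Z_k^n)_i\,\big(\sigma_i[Z](x,\cdot)-(\Pi\sigma_i[\hat Z^n])_k\big)dx,\ dW_i\Big\rangle .
$$
By Lemma 2(ii), $\Delta(U,U^n)\le0$. By Cauchy–Schwarz, $d\langle M\rangle\le4Dq\,dt$.

To bound $q$, compare with the pair $(\sigma[\tilde Z^n],\Pi\sigma[\tilde Z^n])$. The triangle inequality, (H3) and Lemma 2(iii) give
$$
\sqrt q\le\lambda\|Z-\tilde Z^n\|+\lambda\|\hat Z^n-\tilde Z^n\|+2h\big(\beta+\lambda\|\tilde Z^n\|_V\big).
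$$
The first two norms are at most $\sqrt D$, by Lemma 2(i) and the identity $\|\bar v-\tilde v\|^2=h^2\|\tilde v'\|^2/12$. Lemma 2(i) also gives $h\|\tilde Z^n\|_V\le h\|Z\|+(1+\sqrt6)\sqrt D$. Hence $\sqrt q\le10\lambda\sqrt D+2h(\beta+\lambda\|Z\|)$, and so
$$
q\le200\lambda^2D+p,\qquad p=8h^2\Big(\beta+\lambda\sup_{t\le T}\|Z(t)\|\Big)^2. \tag{9}
$$
By (a), $\mathbb Ep\le Ch^2$.

Let $\tau=T\wedge\inf\{t:D_t\ge j\}$, and put
$$
S=\sup_{t\le\tau}\Big(e^{-\Gamma_t}D_t+\kappa\lambda^2\int_0^te^{-\Gamma}D\,ds\Big),\qquad J=\int_0^\tau e^{-\Gamma}q\,ds .
$$
Then $\mathbb ES<\infty$, and $J\le S/150+Tp$ by (9). The quadratic variation of $\int_0^\tau e^{-\Gamma}dM$ is at most $4SJ$. Apply the product rule to $e^{-\Gamma}D$. Using (8), (T3) and $6\sqrt{SJ}\le S/4+36J$, we get
$$
\mathbb ES\le\mathbb ED_0+T\,\mathbb E\delta+\mathbb EJ+6\,\mathbb E\sqrt{SJ}\le\mathbb ED_0+T\,\mathbb E\delta+\tfrac12\mathbb ES+37T\,\mathbb Ep .
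$$
Absorb $\frac12\mathbb ES$ and let $j\to\infty$. ∎

By Lemma 2(i), Proposition 3 implies (6) whenever $\mathbb E\delta\le Ch^2$.

**Proof of (c).** Take $a=2L$ and $\delta=0$. ∎

**Proof of (b).** First apply Proposition 3 to the system with $F=0$, $b_1=\dots=b_d=0$ and zero initial data. This gives $\mathbb E\sup_t\mathcal D(Y,Y^n)\le Ch^2$. Put
$$\eta=\sup_{t\le T}\big(2n\,\mathcal D(Y(t),Y^n(t))\big)^{1/2}.$$
It is a continuous seminorm of the Gaussian process $(Y,Y^n)$, and $\mathbb E\eta^2\le C/n$. By (T2),
$$
\mathbb P(\eta>s)\le4e^{-cns^2}. \tag{10}
$$
Since $m_k\ge h/2$, we have $|Y^n_k|\le\|Y\|_\infty+(m_k^{-1}\int\varphi_k|Y-Y^n_k|^2)^{1/2}\le\|Y\|_\infty+\eta$. So (7) yields
$$\max_k|U^n_k(t)|\le R_t-1+2\eta .$$

If $\eta\le1/2$, then both $U(t)$ and $U^n(t)$ are bounded by $R_t$. Hence $\mathcal R_t\le2\ell(R_t)D_t$.

If $\eta>1/2$, we use $|F(u,\xi)|\le Ce^{C|u|}$, which follows from (H1). Young's inequality gives $\mathcal R_t\le D_t+Ce^{C(R_T+\eta)}$.

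So we may take $a_t=2\ell(R_t)+1$ and $\delta=Ce^{C(R_T+\eta)}1_{\{\eta>1/2\}}$. By (a) and (10), all exponential moments of $R_T+\eta$ are bounded uniformly in $n$. Cauchy–Schwarz and (10) give $\mathbb E\delta\le C\,\mathbb P(\eta>1/2)^{1/2}\le Ch^2$. ∎

**Proof of (d).** The right side of (6) equals $2\mathbb ED_0+Ch^2$. Lemma 2(iii), applied to a function independent of $y$, gives $D_0\le4h^2\|Z(0)\|_V^2$. So the right side is at most $Cn^{-2}$, and
$$\mathbb E\sum_nn^{1-\varepsilon}e^{-\Gamma_T}\sup_t\|E^n(t)\|^2<\infty .$$
Since $\Gamma_T$ does not depend on $n$, the pathwise bound follows. In case (c), $\Gamma_T$ is a constant, which gives the strong bound. ∎

## 6. Recovering the statements of Sauer and Stannat

**Drift.** The assumptions of [SS] include
$$|\nabla f|\le L(1+|u|^{r-1})(1+\rho(\xi)),\qquad |\nabla f_i|\le L(1+\rho_i(u))(1+|\xi_i|),$$
with $\rho$ locally bounded and $\rho_i(u)\le e^{\alpha|u|}$. As there, let $\rho_0$ bound $\rho$ on $Q$, and read $\rho_i(s)$ as a bound on $[-s,s]$. Then (H1) holds with
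$$
\ell(s)^2=2L^2(1+s^{r-1})^2(1+\rho_0)^2+4L^2\sum_i(1+\rho_i(s))^2 .
$$
They also assume the sign conditions on $f_i$, and that $\partial_uf\le-c$ for $\xi\in Q$ and large $|u|$. The latter gives $uf\le0$ for large $|u|$.

**Noise.** Their assumptions give (H3) with $\lambda^2=2dL^2$ and $\beta=\|b\|_{H^1}$. Their kernel is $1_Q(\xi)b_i(u,\xi,x,y)$, and its operator is assumed to be Hilbert–Schmidt from $H$ to $V$ whenever $(u,\xi)\in V^{1+d}$. For such arguments the kernel is therefore a continuous $H$-valued function of $x$.

This forces the remaining condition in (H2). Fix $u\in\mathbb R$, $\xi\in\partial Q$ and $a\in(0,1)$, and let $\xi_*$ be the centre of $Q$. The path $x\mapsto\xi+(x-a)(\xi-\xi_*)$ leaves $Q$ at $x=a$. Its kernel vanishes for $x>a$. For $x<a$ it differs from the kernel of the constant path $\xi$ by $O(|x-a|)$. By continuity, $b_i(u,\xi,a,\cdot)=0$. In particular, their kernel coincides with our extension.

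**Well-posedness.** Their initial data satisfy (H4). So Theorem 1(a) contains their existence and uniqueness theorem.

**Error bounds.** Their exponent is $G_t=\int_0^t(\ell(R_s)^2+K(dL^2+1))\,ds$. The numerical constant $K$ and the additive constant in $R_t$ are left unspecified there. We take them to be $2\kappa$ and $R_*+1$. Since $2\ell\le\ell^2+1$, we have $\Gamma\le G$.

The constant in (2) is obtained in [SS, §§4.1–4.2] from a bound on $\mathbb E\|\partial_x\tilde Z^n(0)\|^2$ that is uniform in $n$. With that bound, (6) implies (2). For cell averages, such a bound amounts to $\mathbb E\|Z(0)\|_V^2<\infty$. So parts (c) and (d) give their strong error bound and their pathwise corollary.

**The scheme.** In (c) the drift is not modified. In (b), our scheme is theirs as long as $X^n$ stays in $Q$, which [SS, §4.1] asserts. For $\hat Z^n=\bar Z^n$ it does stay there, by Step 2 at each node, so the extension of $F$ is never used. For $\hat Z^n=\tilde Z^n$ it can leave $Q$, and some convention for the drift outside $Q$ is then necessary.

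## Appendix. The two clarifications are necessary

Nothing above depends on these examples. Both satisfy the assumptions of [SS], with $d=1$, $T=1$ and $b=0$. In both, $G$ is deterministic.

**A. The drift outside the cube.** Take $n=1$, $\hat Z^n=\tilde Z^n$, $u_0=1$, $x_0=\frac12$, $f_1=0$ and $b_1=(2x-1)(\xi(1-\xi))^+$. The two nodal gating values are $\frac12\mp\theta$, where
$$
d\theta=\Big(\int_0^1s\,\big(\tfrac14-\theta^2s^2\big)^+ds\Big)\langle1,dW_1\rangle,\qquad\theta(0)=0 .
$$
The coefficient is Lipschitz and strictly positive. Hence $p_m=\mathbb P(\theta\ge m\text{ on }[\frac12,1])>0$ for every integer $m\ge1$.

Choose a smooth $\varrho\ge0$ that is symmetric about $\frac12$, vanishes on $[0,1]$, and satisfies $\varrho(\frac12+s)\ge m/p_m$ for $s\ge m$. Let $f=(\varrho(\xi)-1)u$. The exact potential is $e^{-t}$. If the scheme uses this $f$ outside $Q$, both nodal potentials equal $\exp\int_0^t(\varrho(\frac12+\theta)-1)\,ds$. Their second moment at time $1$ is at least $p_me^{m/p_m-2}\ge me^{-2}$ for every $m$. So the left side of (2) is infinite.

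**B. The initial gradient.** Take no noise, $f=-u$, $u_0=0$, and cell averages as initial grid values. Let $w(x)=(1+\cos\pi x)/2$. For $x_0=w$ on the grid $n=N$, we have $\|E^N(0)\|=O(N^{-2})$.

The $N+1$ cell averages of $w$ cut $[0,1]$ into at most $N+2$ intervals. On each such interval $[s,s+g]$ put $f_1(\xi)=\frac g\pi\sin^2(\pi(\xi-s)/g)$, and put $f_1=0$ outside $[0,1]$. Then $f_1\in C^1$, $|f_1'|\le1$ and $\int f_1\ge c/N$.

The scheme is stationary, whereas $X(1)-w\ge f_1(w)/2$. So $\|E^N(1)\|\ge c/N$ for large $N$. Since $G$ does not depend on $N$, we can fix $N$ such that
$$\gamma=e^{-G_1}\|E^N(1)\|^2-2\|E^N(0)\|^2>0 .$$
By symmetry, the datum $w(jx)$ on the grid $n=Nj$ gives the same value $\gamma$.

Now let $x_0(x)=w(j_mx)$ with probability $p_m$ proportional to $2^{-m^2}$, where $j_m=2^{m^3}$. On the grid $n=Nj_m$, the other outcomes contribute at most $C(j_{m-1}/j_m)^2+\sum_{l>m}p_l=o(p_m)$ to $\mathbb E\|E^n(0)\|^2$. So the left side of (2) exceeds $2\mathbb E\|E^n(0)\|^2$ by at least $(\gamma-o(1))p_m$. Since $n^{-2}=o(p_m)$, no constant $C$ satisfies (2) for this datum.
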